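# Pure embeddings of operator systems: a complete criterion and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farenick and Tessier proved that the embedding of an operator system $R$ in its injective envelope $I(R)$ is pure exactly when $C^*_e(R)$ is prime. We determine all decompositions of the inclusion $R\to T$ for every $R\subseteq T\subseteq I(R)$, which answers their two remaining questions. For separable $R$ we show that primeness is equivalent to the existence of a single completely isometric boundary representation. We then prove a dichotomy for separable $R$ with prime envelope. Either $I(R)=B(H)$, and $R$ has essentially one pure embedding in an injective von Neumann algebra, or $R$ embeds purely in every infinite factor with separable predual. In the second case the pure map $R\to I(R)$ has no pure extension to a certain operator system $R+\mathbb Ct$. Thus the pure extension theorem fails for injective C\*-algebras, and the Krein–Milman theorem fails for pseudo-expectations.

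## 1. Introduction

Operator systems and their inclusions are unital. An *embedding* is a unital complete order embedding. We abbreviate "(unital) completely positive" to (u)cp, and write $\vartheta\le\phi$ when both $\vartheta$ and $\phi-\vartheta$ are cp. A cp map $\phi:R\to T$ is *pure* if every $\vartheta:R\to T$ with $\vartheta\le\phi$ is a scalar multiple of $\phi$. Purity depends on the target, and becomes stronger as the target grows.

Throughout,
$$R\subseteq A=C^*_e(R)\subseteq J=I(R),$$
and $\iota:R\to J$ is the inclusion. The centre of an algebra $B$ is $Z(B)$. A representation $\pi:A\to B(H)$ has the *unique extension property* (UEP) if it is the only ucp extension of $\pi|_R$ to $A$. A *boundary representation* is an irreducible representation with the UEP.

### Previous results

The main theorem of Farenick and Tessier [FT, Theorem 3.2] states that $\iota$ is pure if and only if $A$ is prime. They also ask:

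- **(Q1)** When is the identity map $R\to R$ pure?
- **(Q2)** When is the embedding $R\to C^*_e(R)$ pure?

They treat (Q1) for the systems $\mathcal S_n$ and $\mathrm{NC}(n)$, and (Q2) for operator systems of groups. Farenick [F] treats (Q1) for Toeplitz matrices. The analogue of (Q1) for finite-dimensional cones was settled by Loewy and Schneider [LS].

Farenick and Tessier also extend a theorem of Arveson: a pure map into an injective von Neumann factor has a pure extension to every larger operator system [FT, Proposition 2.15]. For a general injective target, they show that every extreme point of the set of extensions is pure [FT, Proposition 2.16], but not that one exists.

For a unital C\*-inclusion $D\subseteq B$, a *pseudo-expectation* is a ucp map $B\to I(D)$ fixing $D$. Pitts and Zarikian [PZ] proved a Krein–Milman theorem for pseudo-expectations when $D$ is abelian.

Arveson [A2] and Davidson–Kennedy [DK] proved that the boundary representations together completely norm $R$. For separable $R$, Kleski [K] proved that the norm of each element is attained in a boundary representation, which depends on the element.

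### New results

The first theorem contains [FT, Theorem 3.2] as the case $T=J$. It answers (Q1) and (Q2) for all operator systems.

**Theorem A.** *Let $R\subseteq T\subseteq J$ be operator systems, and put*
$$Z(R,T)=\{z\in Z(J):zR\subseteq T\}.$$
*The cp maps $R\to T$ dominated by the inclusion are exactly the maps $x\mapsto zx$, with $z\in Z(R,T)$ and $0\le z\le1$. Hence the inclusion $R\to T$ is pure if and only if $Z(R,T)=\mathbb C1$. In particular:*

1. *The identity of $R$ is pure if and only if every $z\in Z(A)$ with $zR\subseteq R$ is scalar. For finite-dimensional $R$, this holds if and only if $R$ is not a direct sum of two nonzero operator systems.*
2. *The embedding $R\to C^*_e(R)$ is pure if and only if $C^*_e(R)$ has trivial centre.*

The second theorem draws a stronger conclusion from primeness than [FT] does.

**Theorem B.** *For a separable operator system $R$, the following are equivalent.*

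1. *$C^*_e(R)$ is prime.*
2. *$R$ has a pure embedding in some injective operator system.*
3. *$R$ has a pure embedding in $B(H)$ for some separable $H$.*
4. *$R$ has a completely isometric boundary representation.*

Every injective system containing $R$ contains a copy of $I(R)$ that contains $R$. So among the embeddings in injective systems, purity of $\iota$ is the weakest condition.

A *minimal projection* of $A$ is a projection $p\ne0$ with $pAp=\mathbb Cp$.

**Theorem C.** *Let $R$ be separable, with $A=C^*_e(R)$ prime.*

**(I)** *Suppose that $A$ has a minimal projection. Then $J=B(H)$ for some $H$, and:*

- **(a)** *every pure embedding of $R$ in an injective von Neumann algebra $M$ is the restriction of a $*$-isomorphism $B(H)\to M$;*
- **(b)** *$\iota$ has a pure extension $T\to J$ for every operator system $T\supseteq R$.*

**(II)** *Suppose that $A$ has no minimal projection. Then:*

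- **(a)** *$R$ has a pure embedding in every infinite factor with separable predual;*
- **(b)** *there is an operator system $T\supseteq R$, with $\dim T/R=1$, such that the nonempty convex set of ucp extensions $T\to J$ of $\iota$ has no extreme point. In particular, the pure map $\iota$ has no pure extension to $T$;*
- **(c)** *there are a separable C\*-algebra $B\supseteq A$ and a positive contraction $b\in B$ such that every extreme pseudo-expectation $B\to I(A)$ vanishes at $b$, although some pseudo-expectation $E$ satisfies $E(b)\ge\frac12$.*

For example, $C^*(\mathbb F_2)$ is primitive and has no nontrivial projections [C]. So case (II) applies to the five-dimensional system $\mathcal S_2$, and pure extension fails already for a six-dimensional domain.

The proof of Theorem A is a short refinement of the rigidity argument in [FT]. Theorems B and C(II)(a) rest on a Baire category argument, which adds the UEP to a result of Glimm–Maréchal type [G, M]. Parts (b) and (c) of C(II) use a noncommutative form of the fact that a closed nowhere dense set can have large measure.

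## 2. Background

We use the following known results.

**(F1) Injective envelopes** [H1]. The system $J$ is an injective C\*-algebra, $A$ is the C\*-subalgebra generated by $R$, and $J=I(A)$. It has two further properties.

- *Rigidity:* if $R\subseteq T\subseteq J$, the inclusion is the only ucp map $T\to J$ fixing $R$.
- *Essentiality:* a ucp map on $J$ that is completely isometric on $R$ is completely isometric.

Conversely, an injective rigid extension is an injective envelope.

**(F2) Primeness** [H2, Theorems 6.3 and 7.1]. $A$ is prime if and only if $Z(J)=\mathbb C1$.

**(F3) Radon–Nikodym and commutant lifting** [A1, Theorems 1.4.2 and 1.3.1]. Let $\Phi=V^*\sigma(\cdot)V$ be the minimal Stinespring dilation of a ucp map on a C\*-algebra $B$. Every $\Theta\le\Phi$ equals $V^*z\sigma(\cdot)V$ for a unique positive contraction $z\in\sigma(B)'$. There is also a normal unital $*$-homomorphism $\theta:\Phi(B)'\to\sigma(B)'$ with $\theta(y)V=Vy$.

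**(F4) Maximal dilations** ([DM]; [A2, Theorem 2.5]). If $R$ is separable, every ucp map of $R$ on a separable Hilbert space dilates to the restriction of a representation of $A$ with the UEP, again on a separable space.

Dilating an embedding and using essentiality, we obtain a *faithful* representation with the UEP on a separable space. The UEP passes to direct sums. Indeed, if $\Psi$ is a ucp extension of $\bigoplus\pi_i|_R$ and $u\in A$ is unitary, then the contraction $\Psi(u)$ has unitary diagonal blocks $\pi_i(u)$, so it is block diagonal.

**(F5) Voiculescu's theorem** [V]. Two faithful unital representations of a separable unital C\*-algebra on separable Hilbert spaces, whose ranges contain no nonzero compact operator, are approximately unitarily equivalent in the point-norm topology.

**(F6) Pure states.** If $A$ is separable, its pure state space $P(A)$ is Polish in the weak\* topology. If $A$ is also prime, it has a faithful irreducible representation [Pe, §4.3]. If $A\subseteq B(H)$ is separable and contains no nonzero compact operator, every state of $A$ is the weak\* limit of the vector states of an orthonormal sequence (Glimm's lemma, [BO, Lemma 1.4.11]).

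For separable prime $A$, we will use two consequences.

- Suppose $A$ has a minimal projection. It has rank one in a faithful irreducible representation, so $K(H)\subseteq A\subseteq B(H)$. A ucp map on $B(H)$ fixing $A$ is a $K(H)$-bimodule map, and hence is the identity. Thus $J=B(H)$.
- Suppose $A$ has no minimal projection. Then no faithful image of $A$ contains a nonzero compact operator. Otherwise it would contain a nonzero finite-rank projection, and hence a minimal projection.

## 3. Proof of Theorem A

**Lemma 1.** *Let $B\supseteq R$ be a unital C\*-algebra, and let $\pi:B\to N$ be a unital $*$-homomorphism into an injective C\*-algebra. Suppose that $\pi$ is the only ucp map $B\to N$ extending $\pi|_R$. If $\vartheta:R\to N$ satisfies $\vartheta\le\pi|_R$, then $z=\vartheta(1)$ commutes with $\pi(B)$, and $\vartheta(x)=z\pi(x)$ for all $x\in R$.*

*Proof.* Extend $\vartheta$ and $\pi|_R-\vartheta$ to cp maps $\Theta,\Theta':B\to N$. By uniqueness, $\Theta+\Theta'=\pi$. Represent $N$ faithfully and unitally on a Hilbert space. Then $\pi$ is its own minimal Stinespring dilation, so (F3) gives $\Theta=z\pi(\cdot)$ with $z\in\pi(B)'$. Evaluating at $1$ gives $z=\vartheta(1)$. ∎

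If a unitary $u\in J$ commutes with $R$, then $x\mapsto uxu^*$ is the identity on $J$ by rigidity. The unital C\*-algebra $R'\cap J$ is spanned by its unitaries, so
$$R'\cap J=Z(J),\qquad Z(A)=A\cap Z(J).\tag{1}$$

*Proof of Theorem A.* By rigidity, Lemma 1 applies with $B=N=J$ and $\pi=\mathrm{id}$. So a cp map $\vartheta:R\to T$ dominated by the inclusion is multiplication by a positive contraction $z\in Z(J)$, and $zR=\vartheta(R)\subseteq T$.

Conversely, let $z\in Z(R,T)$ be a positive contraction. Multiplication by $z$ and by $1-z$ are cp maps $R\to T$ whose sum is the inclusion.

The space $Z(R,T)$ is self-adjoint and contains $1$, so it is spanned by its positive contractions. This gives the purity criterion.

Since $1\in R$, we have $Z(R,T)\subseteq T$. By (1), therefore,
$$Z(R,A)=Z(A),\qquad Z(R,R)=\{z\in Z(A):zR\subseteq R\}.$$
The second space is a unital $*$-algebra contained in $R$. If $R$ is finite-dimensional and $Z(R,R)\neq\mathbb C1$, it contains a projection $p\ne0,1$, and then $R=pR\oplus(1-p)R$. Conversely, the identity of a nontrivial direct sum dominates the two coordinate projections, so it is not pure. ∎

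Theorem A settles both questions for groups. Let $G$ be a discrete group with a generating set $S=S^{-1}$ containing $1$, and let $R_S=\operatorname{span}S\subseteq C^*(G)$. Then $C^*_e(R_S)=C^*(G)$ by [FKPT].

**Corollary 2.**

1. *The identity of $R_S$ is pure if and only if there is no finite conjugacy class $F\ne\{1\}$ with $FS\subseteq S$.*
2. *The embedding $R_S\to C^*(G)$ is pure if and only if $Z(C^*(G))=\mathbb C1$.*

*Proof.* Elements of $Z(R_S,R_S)$ are finitely supported. A finitely supported $z$ is central exactly when its coefficients are constant on conjugacy classes. It satisfies $zR_S\subseteq R_S$ exactly when $(\operatorname{supp}z)S\subseteq S$. So the support of a nonscalar element of $Z(R_S,R_S)$ contains a class $F$ as in (1). Conversely, for such a class, $\sum_{g\in F}g$ is a nonscalar element of $Z(R_S,R_S)$. Part (2) is Theorem A(2). ∎

If $S$ is finite, such a class generates a normal subgroup contained in $S$. So the identity of $R_S$ is then pure whenever $G$ has no nontrivial finite normal subgroup. This contains [FT, Theorems 5.1 and 5.2].

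**A correction.** Theorem 4.3 of [FT] asserts that, for finite $S$, the embedding in Corollary 2(2) is pure exactly when $G$ is i.c.c. The i.c.c. condition is not sufficient. The group $SL_3(\mathbb Z)$ is i.c.c. and has property (T), so its full C\*-algebra contains a nontrivial central projection, the Kazhdan projection [AW].

The three purity properties are distinct. For $\operatorname{span}\{1,z,\bar z\}\subseteq C(\mathbb T)$, the identity is pure but $R\to A$ is not. For $R=A=\mathbb C1+(K(\ell^2)\oplus K(\ell^2))$, the map $R\to A$ is pure but $R\to J$ is not.

## 4. Pure embeddings in factors

**Proposition 3.** *Suppose that $A$ is separable and prime, with no minimal projection. Let $N_1\subseteq N_2\subseteq\cdots$ be unital type $\mathrm I_\infty$ subfactors of $B(L)$, with $L$ separable, and let $N=(\bigcup_kN_k)''$. Then there is a faithful representation $\pi:A\to B(L)$ with the UEP such that $\pi(A)''=N$.*

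*Proof.* Choose sequences $(a_i)$ and $(\xi_j)$ of nonzero elements, dense in the unit balls of $A$ and $L$. The unital $*$-homomorphisms $A\to N$ form a complete metric space under
$$d(\pi,\sigma)=\sum_{i,j}2^{-i-j}\|(\pi(a_i)-\sigma(a_i))\xi_j\|.$$
This metric induces the point-strong topology. Let $X_k$ be the set of faithful unital $*$-homomorphisms $A\to N_k$, and let $X$ be the closure of the increasing union $\bigcup_kX_k$.

Identify $N_k$ with $B(\ell^2)$. No member of $X_k$ has a nonzero compact operator in its range. By (F5), the orbit of any member of $X_k$ under the unitary group of $N_k$ is dense in $X_k$. It follows that both of the following sets are dense in $X_k$.

- The set $Y_k$ of $\pi\in X_k$ with $\pi(A)''=N_k$. It is invariant under conjugation, and nonempty by (F6).
- The set $Y_k'$ of $\pi\in X_k$ that have the UEP as representations on $L$. It is invariant under conjugation. It is nonempty by (F4), because the action of $N_k$ on $L$ is a multiple of the identity representation of $B(\ell^2)$.

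We show that each required property holds on a comeagre subset of the nonempty complete space $X$.

*Faithfulness.* The set $\{\pi\in X:\|\pi(a_i)\|>\|a_i\|/2\}$ is open and contains $\bigcup_kX_k$. A homomorphism that belongs to all these sets is faithful.

*Generation.* Choose a countable set $\mathcal D$ of contractions in $\bigcup_kN_k$ that generates $N$. For $x\in\mathcal D$ and $n\ge1$, let $O_{x,n}$ consist of those $\pi\in X$ for which some contraction $a\in A$ satisfies
$$\|(\pi(a)-x)\xi_j\|<1/n\qquad(j\le n).$$
This set is open. By Kaplansky's density theorem it contains $Y_k$ whenever $x\in N_k$, so it is dense. If $\pi$ belongs to every $O_{x,n}$, then $\mathcal D\subseteq\pi(A)''$, and so $\pi(A)''=N$.

*The UEP.* Let $F_{i,j,n}$ consist of those $\pi\in X$ for which there is a ucp map $\Psi:A\to B(L)$ with
$$\Psi|_R=\pi|_R,\qquad |\langle(\Psi(a_i)-\pi(a_i))\xi_j,\xi_j\rangle|\ge1/n.$$
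Suppose that $\pi_l\to\pi$, and that $\Psi_l$ witnesses $\pi_l\in F_{i,j,n}$. The ucp maps $A\to B(L)$ form a compact set in the point-weak-operator topology, and any cluster point of $(\Psi_l)$ witnesses $\pi\in F_{i,j,n}$. So $F_{i,j,n}$ is closed. It misses the dense set $\bigcup_kY_k'$, so it is nowhere dense. By continuity and polarization, a member of $X$ lying in no $F_{i,j,n}$ has the UEP.

Baire's theorem completes the proof. ∎

*Proof of Theorem B.*

(1)⇒(4). If $A$ has a minimal projection, then $K(H)\subseteq A\subseteq B(H)=J$, and the identity representation of $A$ is a boundary representation by rigidity. Otherwise, apply Proposition 3 with $L=\ell^2$ and $N_k=B(\ell^2)$ for all $k$.

(4)⇒(3). An irreducible representation of $A$ acts on a separable space. By Lemma 1, the restriction of a boundary representation to $R$ is pure.

(3)⇒(2). The algebra $B(H)$ is injective.

(2)⇒(1). Let $\phi:R\to N$ be a pure embedding, with $N$ injective. Extend it to a ucp map $\Phi:J\to N$, which is one-to-one by essentiality. If $z\in Z(J)$ and $0\le z\le1$, then the map $x\mapsto\Phi(zx)$ on $R$ is dominated by $\phi$. So $\Phi(z)$ is scalar, and hence so is $z$. By (F2), $A$ is prime. ∎

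*Proof of Theorem C(II)(a).* Let $M$ be an infinite factor with separable predual. We first find an increasing sequence of unital type $\mathrm I_\infty$ subfactors $N_k\subseteq M$ whose union has trivial relative commutant in $M$.

If $M$ is of type I, take $N_k=M$. Otherwise we use Popa's theorem [Po]: every factor with separable predual that is not of type I contains a hyperfinite $\mathrm{II}_1$ subfactor with trivial relative commutant. Write this subfactor as $(\bigcup_kQ_k)''$, with $Q_k$ increasing matrix algebras, and take
$$N_k=Q_k\otimes B(\ell^2)\subseteq M\,\bar\otimes\,B(\ell^2)\cong M.$$

Represent $M$ on a separable space $L$, and let $\pi$ be given by Proposition 3. Then $\pi|_R$ is an embedding in $M$. If $\vartheta:R\to M$ is dominated by $\pi|_R$, then Lemma 1, with target $B(L)$, gives $\vartheta=z\pi|_R$, where
$$z=\vartheta(1)\in\pi(A)'\cap M=\mathbb C1.$$
So $\pi|_R:R\to M$ is pure. ∎

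*Proof of Theorem C(I).* We saw in §2 that $J=B(H)$. Part (b) follows from the pure extension theorem [FT, Proposition 2.15].

For (a), let $\phi:R\to M\subseteq B(K)$ be a pure embedding. Then $M$ is a factor, since $z\phi\le\phi$ for each central projection $z$ of $M$. By [FT, Proposition 2.15], $\phi$ has a pure extension $\Phi:B(H)\to M$. It is one-to-one by essentiality.

Let $\Phi=V^*\sigma(\cdot)V$ be the minimal Stinespring dilation, on a space $L$. Let $\theta:M'\to\sigma(B(H))'$ be the normal homomorphism given by (F3).

Suppose that a projection $p$ commutes with both $\sigma(B(H))$ and $\theta(M')$. Then $V^*p\sigma(\cdot)V$ takes values in $M''=M$ and is dominated by $\Phi$. Purity and the uniqueness in (F3) force $p\in\{0,1\}$.

Apply this to the projection onto $\overline{\sigma(K(H))L}$, which is nonzero because $\Phi$ is one-to-one. We find that $\sigma$ is nondegenerate on $K(H)$. So we may write $L=H\otimes L_0$ and $\sigma(x)=x\otimes1$. The preceding paragraph now shows that the von Neumann algebra $\theta(M')$ equals $1\otimes B(L_0)$. Since $M'$ is a factor, $\theta$ is faithful. Hence $M'$, and therefore $M$, is of type I.

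We may therefore repeat the argument with $M=B(K)$. Then $M'=\mathbb C1$, so $L_0=\mathbb C$ and $\Phi(x)=V^*xV$ for an isometry $V:K\to H$. As $\Phi(1-VV^*)=0$, the isometry $V$ is unitary. ∎

## 5. Failure of pure extension

We now prove parts (b) and (c) of Theorem C(II). In this section $A$ is separable and prime, with no minimal projection.

The construction uses a compact family of decreasing sequences in $A$. No sequence in the family has a nonzero positive lower bound in $J$, but the average of the family stays above $\frac12$.

Put $d_n=n2^{n+1}$ for $n\geq1$, so that $\sum_n n/d_n=\frac12$.

**Lemma 4.** *There are positive elements $e_{n,j}\in A$, for $n\ge1$ and $1\le j\le d_n$, with the following properties.*

1. *$\sum_je_{n,j}\le1$ for every $n$.*
2. *For any choice of $\omega_n\in\{1,\dots,d_n\}$, $n\ge 1$, put*
$$b_m(\omega)=\Big(1+\sum_{n=1}^m n\,e_{n,\omega_n}\Big)^{-1}.$$
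*If $y\in J$ and $0\le y\le b_m(\omega)$ for all $m$, then $y=0$.*

*Proof.* Represent $A$ faithfully and irreducibly on $H$. Let $(O_n)$ be a sequence of nonempty open subsets of $P(A)$ in which each member of some countable base occurs infinitely often.

Every vector state is pure. By Glimm's lemma, there are orthonormal vectors $\xi_{n,1},\dots,\xi_{n,d_n}$ whose vector states $\rho_{n,j}$ all lie in $O_n$. By Kadison's transitivity theorem, there is a self-adjoint $h_n\in A$ with $h_n\xi_{n,j}=j\,\xi_{n,j}$ for all $j$.

Choose continuous functions $f_j:\mathbb R\to[0,1]$ with disjoint supports and $f_j(j)=1$. Put $e_{n,j}=f_j(h_n)$. Then property 1 holds, and $e_{n,j}\xi_{n,j}=\xi_{n,j}$.

Fix $\omega$ and write $b_m=b_m(\omega)$. Inversion reverses the operator order, so $(b_m)$ is decreasing and $b_n\le(1+ne_{n,\omega_n})^{-1}$. Therefore
$$\rho_{n,\omega_n}(b_n)\le\frac1{1+n}.$$
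Since $\rho_{n,\omega_n}\in O_n$, the open set
$$\{\rho\in P(A):\rho(b_m)<1/k\text{ for some }m\}$$
is dense for every $k$. Thus $\rho(b_m)\to0$ for comeagrely many $\rho\in P(A)$.

Let $\mathcal U$ be a countable norm-dense set of unitaries of $A$. Each map $\rho\mapsto\rho(u^*\cdot u)$ is a homeomorphism of $P(A)$. By Baire's theorem, the set
$$W=\{\rho\in P(A):\rho(u^*b_mu)\to0\text{ for all }u\in\mathcal U\}$$
is dense in $P(A)$. The direct sum $\pi=\bigoplus_{\rho\in W}\pi_\rho$ of the GNS representations is therefore faithful.

Let $\xi_\rho$ be the GNS vector of $\rho$. The contractions $\pi(b_m)^{1/2}$ tend to zero on each vector $\pi(u)\xi_\rho$ with $u\in\mathcal U$ and $\rho\in W$. These vectors have dense span, so $\pi(b_m)\to0$ strongly.

Extend $\pi$ to a ucp map $\tilde\pi$ on $J$. It is one-to-one by essentiality. If $0\le y\le b_m$ for all $m$, then $0\le\tilde\pi(y)\le\pi(b_m)$ for all $m$. Hence $\tilde\pi(y)=0$, and so $y=0$. ∎

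Let
$$\Omega=\{-1,1\}\times\prod_{n\ge1}\{1,\dots,d_n\},$$
with points $\omega=(\omega_0,\omega_1,\dots)$, and let $D=C(\Omega,A)$. Regard $A$ as the constant functions in $D$. The scalar-valued continuous functions are central in $D$, and hence in $D^{**}$.

The functions $b_m:\omega\mapsto b_m(\omega)$ form a decreasing sequence of positive contractions in $D$. Each $b_m$ depends only on $\omega_1,\dots,\omega_m$. Let $\varepsilon(\omega)=\omega_0$, and define self-adjoint elements of $D^{**}$ by
$$b=\text{weak}^*\text{-}\lim_m b_m,\qquad t=\varepsilon b.$$

**Lemma 5.** *There are ucp maps $E_\pm:D^{**}\to J$ fixing $A$, and an element $c\in J$ with $c\ge\frac12$, such that $E_\pm(b)=c$ and $E_\pm(t)=\pm c$.*

*Proof.* Let $\mu$ be the product of the uniform probability measures on the sets $\{1,\dots,d_n\}$. Define ucp maps $\Gamma_\pm:D\to A$ by
$$\Gamma_\pm(f)=\int f(\pm1,\omega_1,\omega_2,\dots)\,d\mu.$$
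They fix $A$. The element $g_m=\Gamma_\pm(b_m)$ does not depend on the sign, and $\Gamma_\pm(\varepsilon b_m)=\pm g_m$.

Since $(1+s)^{-1}\ge1-s$ for $s\ge0$, Lemma 4(1) gives
$$g_m\ \ge\ 1-\sum_{n=1}^m\frac n{d_n}\sum_{j}e_{n,j}\ \ge\ \frac12.$$
So $(g_m)$ decreases to some $g\ge\frac12$ in $A^{**}$. By weak\* continuity, $\Gamma_\pm^{**}(b)=g$ and $\Gamma_\pm^{**}(t)=\pm g$.

By injectivity, the inclusion $A\to J$ extends to a ucp map $Q:A^{**}\to J$. Take $E_\pm=Q\circ\Gamma_\pm^{**}$ and $c=Q(g)$. ∎

**Lemma 6.** *Let $R\subseteq T\subseteq D^{**}$ be an operator system, and let $\phi$ be an extreme point of the set of ucp maps $T\to J$ extending $\iota$. If $b\in T$, then $\phi(b)=0$. If $t\in T$, then $\phi(t)=0$.*

*Proof.* Extend $\phi$ to a ucp map $E:D^{**}\to J$. By rigidity, $E$ fixes $A$. So $A$ lies in the multiplicative domain of $E$, and $E$ is an $A$-bimodule map.

For a clopen set $U\subseteq\Omega$, the element $E(1_U)$ therefore commutes with $A$. By (1) and (F2), it is a scalar $\nu(U)$. The function $\nu$ is a finitely additive probability measure on the clopen sets. When $\nu(U)>0$, the formula
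$$E_U(x)=\nu(U)^{-1}E(1_Ux)$$
defines a ucp map $D^{**}\to J$ fixing $A$.

We claim that
$$E_U|_T=\phi\quad\text{whenever }\nu(U)>0.\tag{2}$$
If $\nu(U)<1$, this follows from extremality and the identity
$$E=\nu(U)E_U+(1-\nu(U))E_{\Omega\setminus U}.$$
If $\nu(U)=1$, the cp map $E(1_{\Omega\setminus U}\,\cdot)$ vanishes at $1$. It is therefore zero, and $E_U=E$.

By finite additivity, we can choose $\omega_0,\omega_1,\dots$ successively so that every cylinder
$$U_m=\{\eta\in\Omega:\eta_n=\omega_n\text{ for }0\le n\le m\}$$
has $\nu(U_m)>0$. For $m\geq1$, in $D^{**}$ we have
$$0\le1_{U_m}b\le1_{U_m}b_m=1_{U_m}b_m(\omega),\qquad 1_{U_m}t=\omega_01_{U_m}b,$$
where $b_m(\omega)\in A$ is viewed as a constant function. Applying $\nu(U_m)^{-1}E$ gives
$$0\le E_{U_m}(b)=\omega_0E_{U_m}(t)\le b_m(\omega).\tag{3}$$

If $b\in T$, put $y=\phi(b)$. If $t\in T$, put $y=\omega_0\phi(t)$. In either case, (2) and (3) give $0\le y\le b_m(\omega)$ for every $m$. By Lemma 4(2), $y=0$. ∎

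*Proof of Theorem C(II)(b).* Let $T=R+\mathbb Ct$. By Lemma 5, $E_+|_T$ and $E_-|_T$ are distinct ucp extensions of $\iota$. In particular $t\notin R$, so $\dim T/R=1$.

Suppose that $\phi$ is an extreme ucp extension of $\iota$ to $T$. Lemma 6 gives $\phi(t)=0$. Hence
$$\phi=\tfrac12E_+|_T+\tfrac12E_-|_T,$$
which contradicts extremality. So there is no extreme extension.

Every cp extension of $\iota$ is unital, and a pure unital map is extreme among ucp maps. Therefore $\iota$, which is pure by Theorem A and (F2), has no pure extension to $T$. ∎

*Proof of Theorem C(II)(c).* Let $B=C^*(A,b)\subseteq D^{**}$. By rigidity, the ucp maps $B\to J$ extending $\iota$ are exactly the pseudo-expectations for $A\subseteq B$. Every extreme one vanishes at $b$ by Lemma 6, whereas $E_+(b)\ge\frac12$ by Lemma 5. ∎

In particular, $E_+|_B$ is not a pointwise limit of convex combinations of extreme pseudo-expectations, in any Hausdorff topology on $I(A)$.

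## 6. The hypotheses

Separability cannot be dropped from Theorem B. Weaver [W] constructed a prime C\*-algebra that is not primitive, and we may unitize it if necessary. Taken as $R$, it has no pure embedding in any $B(H)$, since the minimal Stinespring representation of such an embedding would be faithful and irreducible. The equivalence of (1) and (2) does hold for all $R$, by Theorem A and the proof above.

Separability cannot be dropped from Theorem C(II)(b) either. The hyperfinite $\mathrm{II}_1$ factor is prime, has no minimal projection, and is its own injective envelope. Its identity map always has pure extensions by [FT, Proposition 2.15].

Theorems B and C determine, for every separable $R$ and every infinite injective factor $M$ with separable predual, whether $R$ embeds purely in $M$. We do not decide whether C(II)(a) also holds for targets of type $\mathrm{II}_1$.

## References

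- [AW] C. Akemann and M. Walter, *Unbounded negative definite functions*, Canad. J. Math. 33 (1981).
- [A1] W. Arveson, *Subalgebras of C\*-algebras*, Acta Math. 123 (1969).
- [A2] W. Arveson, *The noncommutative Choquet boundary*, J. Amer. Math. Soc. 21 (2008).
- [BO] N. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.
- [C] M.-D. Choi, *The full C\*-algebra of the free group on two generators*, Pacific J. Math. 87 (1980).
- [DK] K. Davidson and M. Kennedy, *The Choquet boundary of an operator system*, Duke Math. J. 164 (2015).
- [DM] M. Dritschel and S. McCullough, *Boundary representations for families of representations of operator algebras and spaces*, J. Operator Theory 53 (2005).
- [F] D. Farenick, *The operator system of Toeplitz matrices*, Trans. Amer. Math. Soc. Ser. B 8 (2021).
- [FKPT] D. Farenick, A. Kavruk, V. Paulsen and I. Todorov, *Operator systems from discrete groups*, Comm. Math. Phys. 329 (2014).
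- [FT] D. Farenick and R. Tessier, *Purity of the embeddings of operator systems into their C\*- and injective envelopes*, Pacific J. Math. 317 (2022), 317–338. Statements and numbering refer to arXiv:2006.08501.
- [G] J. Glimm, *Type I C\*-algebras*, Ann. of Math. 73 (1961).
- [H1] M. Hamana, *Injective envelopes of operator systems*, Publ. Res. Inst. Math. Sci. 15 (1979).
- [H2] M. Hamana, *Regular embeddings of C\*-algebras in monotone complete C\*-algebras*, J. Math. Soc. Japan 33 (1981).
- [K] C. Kleski, *Boundary representations and pure completely positive maps*, J. Operator Theory 71 (2014).
- [LS] R. Loewy and H. Schneider, *Indecomposable cones*, Linear Algebra Appl. 11 (1975).
- [M] O. Maréchal, *Une remarque sur un théorème de Glimm*, Bull. Sci. Math. 99 (1975).
- [Pe] G. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
- [PZ] D. Pitts and V. Zarikian, *Unique pseudo-expectations for C\*-inclusions*, Illinois J. Math. 59 (2015).
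- [Po] S. Popa, *On ergodic embeddings of factors*, Comm. Math. Phys. 384 (2021).
- [V] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976).
- [W] N. Weaver, *A prime C\*-algebra that is not primitive*, J. Funct. Anal. 203 (2003).
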